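\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,xspace}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Nat}{\mathbb N}
\newcommand{\mso}{{\sc mso}\xspace}
\newcommand{\msou}{{\sc mso+u}\xspace}
\newcommand{\wmsou}{{\sc wmso+u}\xspace}
\newcommand{\amso}{{\sc amso}\xspace}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\cut}{{\upharpoonright}}
\begin{document}

\title{The \msou theory of $(\Nat,<)$ is decidable\\ for two quantifier blocks, but not for three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The logic \msou adds to monadic second-order logic a quantifier which expresses that a formula has finite solutions of unbounded size. Its theory over $(\Nat,<)$ is known to be undecidable. We determine the complexity of this theory for every number of alternating blocks of quantifiers over infinite sets. With two blocks it is decidable. With $n\ge 3$ blocks it is $\Sigma^1_{n-1}$-complete, and the full theory is equivalent to second-order arithmetic. The lower bound also shows that weak asymptotic \mso is undecidable, which answers a question of Blumensath, Carton and Colcombet.
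\end{abstract}

\section{Introduction}
B\"uchi~\cite{Buc62} gave an algorithm that decides which sentences of monadic second-order logic (\mso) are true in $(\Nat,<)$. Boja\'nczyk, Parys and Toru\'nczyk~\cite{BPT16} showed that no such algorithm exists for \msou. This logic has the additional construct
\[
\mathsf U X.\ \varphi(X),
\]
which is true when there is no bound on the size of the finite sets that satisfy $\varphi$. On the other hand, the weak logic \wmsou, where all set quantifiers range over finite sets, is decidable~\cite{Boj11}. This paper determines how much quantification over infinite sets can be added to \wmsou before decidability is lost, and how hard the theory is from that point on.

Define a \emph{$\Sigma_n$ formula} to be one of the form
\[
\underbrace{\exists \bar X_1\ \forall \bar X_2\ \exists \bar X_3 \cdots}_{n \text{ blocks}}\ \varphi,
\]
where the $\bar X_i$ are tuples of variables that range over arbitrary sets, and $\varphi$ is in \wmsou. The $\Pi_n$ formulas are defined dually. We allow \mso subformulas in $\varphi$, since these can be rewritten in weak \mso~\cite{McN66}. Every formula of \msou is effectively equivalent to a $\Sigma_n$ formula for some $n$, by~\cite[Section 2.1]{BDGPS20}. We write $\Sigma^1_n$ for the levels of the analytical hierarchy. All reductions are many-one.

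\begin{theorem}\label{thm:main}
Consider \msou over $(\Nat,<)$.
\begin{enumerate}
\item The set of true $\Sigma_2$ sentences is decidable.
\item For every $n\ge3$, the set of true $\Sigma_n$ sentences is $\Sigma^1_{n-1}$-complete.
\item The set of all true sentences is equivalent to true second-order arithmetic.
\end{enumerate}
\end{theorem}

The core of the lower bound needs no quantifiers over infinite sets, if one may instead quantify over numerical bounds. It therefore applies to the weak fragment of asymptotic \mso (\amso), whose definition is recalled in Section~\ref{sec:weighted}.

\begin{theorem}\label{thm:amso}
Satisfiability of weak \amso on infinite words is undecidable, already for sentences whose number quantifiers form a prefix $\forall\exists\forall\exists$.
\end{theorem}

\paragraph*{Background.} The quantifier $\mathsf U$ is due to Boja\'nczyk~\cite{Boj04}. Decidability for $\Sigma_1$ sentences follows from~\cite{Boj11} and the theory of $\omega BS$-automata of Boja\'nczyk and Colcombet~\cite{BC17}. Their complementation theorem applies to automata with only one kind of counter. For $\Sigma_2$ sentences, one has to decide universality for nondeterministic automata in which some counters must be bounded and others unbounded. Our algorithm for this uses stabilisation and factorisation forests, following Simon~\cite{Sim90,Sim94} and Colcombet~\cite{Col09}. It is also related in spirit to the boundedness problem for monadic fixed points~\cite{BOW14}.

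On the negative side, Hummel and Skrzypczak~\cite{HS12} found \msou languages that are hard for each level of the projective hierarchy. Their reductions are continuous maps into the set of input words, so they do not by themselves give a lower bound for the theory. Undecidability was first obtained for trees under a set-theoretic assumption~\cite{BGMS14}, and then for words in~\cite{BPT16}. When written out directly, the central formula of~\cite{BPT16} has five quantifier blocks, in addition to the block that guesses the word. Later work transferred undecidability to apparently weaker logics~\cite{BDGPS20,BKSZ20}. The strongest earlier lower bound that we know is in~\cite[Section 5]{BKSZ20}, where the construction of~\cite{BPT16} is used to represent every arithmetical set. Item 3 of Theorem~\ref{thm:main} may well be within reach of that construction. For item 2 we replace it by a different one, which we combine with the way of simulating quantifiers from~\cite{HS12}.

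The logic \amso was introduced by Blumensath, Carton and Colcombet~\cite{BCC14}. They showed that satisfiability for its weak fragment is equivalent to a tiling problem, and left decidability open. Blumensath, Colcombet and Parys~\cite{BCP16} proved decidability for a class of sentences with prefix $\exists\forall\exists$.

\section{Weighted words}\label{sec:weighted}
A \emph{weighted word} is a word together with a function $f$ that maps positions to natural numbers. Weak \amso extends weak \mso by quantifiers over number variables, subject to the following restriction. In negation normal form, an existentially quantified number variable $r$ appears only in tests $f(x)\le r$, and a universally quantified one appears only in tests $f(x)>r$. In this section we use such tests to force a word to contain exact grids.

A \emph{tiling system} consists of a finite alphabet $\Gamma$, a relation $H\subseteq\Gamma^2$, and a regular subset of $(\Gamma^*\triangleleft)^+$, whose elements are called \emph{tableaux}. We require that the one-letter word $\triangleleft$ is a tableau. In a tableau $u_1\triangleleft\cdots u_m\triangleleft$, the words $u_j$ are called \emph{columns}, and their positions are called \emph{cells}. The tableau is \emph{correct of height $k$} if all columns have length $k$, and the $i$-th letters of $u_j$ and $u_{j+1}$ are related by $H$, for all $i\le k$ and $j<m$. A \emph{segment} is a word
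\[
B_0\,\#\,B_1\,\#\cdots\#\,B_m\,\$
\]
where the $B_i$ are tableaux and $B_0=\triangleleft$. Two columns of a weighted segment, in either order, are \emph{$r$-linked} if every $\#$ between them has weight greater than $r$.

For numbers $a,b,c,d$, let $\psi(a,b,c,d)$ be the conjunction of the following properties of a weighted segment.
\begin{description}
\item[Order.] If a cell $x$ precedes a cell $y$ in a column and $f(y)\le a$, then $f(x)\le b$.
\item[Copy.] Let $u,v$ be $d$-linked columns and let $e\in\{1,2\}$. If $u$ has at least $e$ cells with weight in $(b,c]$, then $v$ has at least $e$ cells with weight in $(a,d]$. The same holds with the intervals $[0,c]$ and $[0,d]$.
\item[Tile.] Let $v$ be the column that follows $u$ in a tableau. If $u$ has a cell with label $\sigma$ and weight in $(b,c]$, then $v$ has a cell with weight in $(a,d]$ whose label $\tau$ satisfies $(\sigma,\tau)\in H$.
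\item[Extend.] If all cells of a column $u$ have weight at most $a$, then there is a tableau in which every column is $c$-linked to $u$, has a last cell with weight in $(c,d]$, and has weight at most $b$ on all other cells.
\end{description}
These are first-order properties. In negation normal form, they use the weights only in tests
\[
f(x)>a,\qquad f(x)\le b,\qquad f(x)>c,\qquad f(x)\le d.
\]
In particular, $\psi$ stays true when $a,c$ are decreased or $b,d$ are increased. Let $\Phi$ be the sentence of weak \amso which says that the word is an infinite concatenation of segments, and
\begin{equation}\label{eq:phi}
\forall a\ \exists b\ \forall c\ \exists d\quad\text{almost all segments satisfy }\psi(a,b,c,d).
\end{equation}
Here and below, ``almost all'' means all but finitely many.

\begin{lemma}\label{lem:model}
Let $B_0=\triangleleft$, and for each $k\ge1$ let $B_k$ be a correct tableau of height $k$. Then $\Phi$ has a model in which the tableaux that appear are exactly $B_0,B_1,\ldots$.
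\end{lemma}
\begin{proof}
The $m$-th segment has one tableau for each subset of $\{1,\ldots,m\}$. The subsets are listed in the lexicographic order of their characteristic words, starting with the empty set. The tableau for a subset $S$ is $B_{|S|}$, and the cells of each column get as weights the elements of $S$ in increasing order. The weight of a $\#$ is the least number on which the two neighbouring subsets differ. The remaining weights are zero. Thus two columns are $r$-linked if and only if their subsets agree on $\{1,\ldots,r\}$.

If $a\le c<m$, then this segment satisfies $\psi(a,a,c,c+1)$. Order, Copy and Tile are immediate, and for Extend one passes from $S$ to $S\cup\{c+1\}$. By monotonicity, \eqref{eq:phi} holds with $b=a$ and $d=\max(a,c)+1$.
\end{proof}

An arbitrary model of $\Phi$ may contain many incorrect tableaux, because cells of similar weight cannot be counted. However, Extend produces tableaux in which the weights are far apart, and these have to be correct.

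\begin{lemma}\label{lem:exact}
Every model of $\Phi$ contains a correct tableau of every height.
\end{lemma}
\begin{proof}
Let $b(a)$ and $d(a,c)$ be witnesses for~\eqref{eq:phi}. Choose numbers $t_0<t_1<\cdots$ so that $t_{j+1}$ is at least $b(t_j)$, and at least $d(t_i,t_j)$ for all $i<j$. By monotonicity, for every $i<j$, almost all segments satisfy
\[
\psi_{ij}=\psi(t_i,t_{i+1},t_j,t_{j+1}).
\]
Fix a height $k\ge1$, let $\Delta=2k+3$, and fix a segment that satisfies $\psi_{ij}$ for all $i<j\le(k+1)\Delta$. Define the \emph{level} of a position $x$ to be the least $i\ge1$ with $f(x)\le t_i$. Copy gives the following, for $1\le p\le q\le(k+1)\Delta$ and $e\in\{1,2\}$.
\begin{itemize}
\item[$(*)$] Suppose that every $\#$ between columns $u$ and $v$ has level greater than $q+1$. If $u$ has at least $e$ cells with level in $[p,q]$, then $v$ has at least $e$ cells with level in $[p-1,q+1]$.
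\end{itemize}
Indeed, for $p\ge3$ we use $\psi_{p-2,q}$, and for $p\le 2$ we use the second part of Copy in $\psi_{0,q}$.

Call a column \emph{$s$-good} if it has exactly $s$ cells, and for every $i$ the level of the $i$-th cell is within distance $s$ of $i\Delta$. We show by induction on $s\le k$ that some tableau has only $s$-good columns. For $s=0$ we take the first tableau of the segment.

Let $s<k$ and let $u$ be an $s$-good column. Apply Extend to $u$, using $\psi_{ij}$ with $i=s\Delta+k$ and $j=(s+1)\Delta-1$. Let $v$ be any column of the resulting tableau. Its last cell has level $(s+1)\Delta$. Its other cells, which we call old, have level at most $s\Delta+k+1$. Every $\#$ between $u$ and $v$ has level at least $(s+1)\Delta$, so $(*)$ can be used in both directions whenever $q\le s\Delta+k+1$. This has three consequences.
\begin{itemize}
\item The level of each old cell is within distance $1$ of the level of a cell of $u$, and hence within distance $s+1$ of $i\Delta$ for some $i\in\{1,\ldots,s\}$.
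\item For each $i\in\{1,\ldots,s\}$, the column $v$ has a cell with level within distance $s+1$ of $i\Delta$.
\item It cannot have two such cells. Otherwise $u$ would have two cells with level within distance $s+2$ of $i\Delta$, which is impossible because $\Delta-s>s+2$.
\end{itemize}
So $v$ has exactly one cell near each of $\Delta,2\Delta,\ldots,(s+1)\Delta$, and no other cells. Levels near different multiples of $\Delta$ differ by at least $\Delta-2k=3$. By Order, the level of a cell exceeds the level of a later cell by at most one. Therefore the cells appear in increasing order of levels, and $v$ is $(s+1)$-good.

Finally, take a tableau with only $k$-good columns. Let $u,v$ be consecutive columns, and let $q\ge3$ be the level of the $i$-th cell of $u$. By Tile in $\psi_{q-2,q}$, the column $v$ has a cell with an $H$-related label and with level in $[q-1,q+1]$. This can only be the $i$-th cell of $v$. Hence the tableau is correct.
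\end{proof}

We use tableaux to represent computations in the standard way.

\begin{lemma}\label{lem:lba}
Given a linear bounded automaton for a language $K\subseteq A^+$, one can compute a tiling system and a map $\pi:\Gamma\to A$ such that $K$ consists of the images under $\pi$ of the first columns of correct tableaux of positive height.
\end{lemma}
\begin{proof}
Write configurations on inputs of length $k$ as words of length $k$ over an alphabet $C$, and let $\Gamma=C\times C$. A tableau other than $\triangleleft$ is a sequence of columns, each of which spells a configuration together with a successor, such that the first configuration of the first column is initial and the second configuration of the last column is accepting. This is a regular condition. The relation $H$ says that the second coordinate of one letter equals the first coordinate of the next, and $\pi$ extracts the input letter.
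\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amso}]
Given a Turing machine, apply Lemma~\ref{lem:lba} to the set of words $1^k$ such that the machine does not halt within $k$ steps. By Lemmas~\ref{lem:model} and~\ref{lem:exact}, the sentence $\Phi$ is satisfiable if and only if the machine never halts.
\end{proof}

\section{Encoding second-order arithmetic}\label{sec:lower}
This section proves the lower bounds in Theorem~\ref{thm:main}. We represent a weighted word as an ordinary one, by inserting $f(x)$ copies of a fresh letter after each position $x$. The statement ``the weights are unbounded on the set $Y$'' then has the form $\mathsf UZ.\,\varphi$ with $\varphi$ in \mso. The same will be true for the other statements about unboundedness in this section.

\begin{lemma}\label{lem:pi2}
For every tiling system, one can compute a $\Pi_2$ formula that defines the representations of the models of $\Phi$.
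\end{lemma}
\begin{proof}
The shape of the word is described in \mso. It remains to give a $\Sigma_2$ formula for the negation of~\eqref{eq:phi}, which is
\begin{equation}\label{eq:neg}
\exists a\ \forall b\ \exists c\ \forall d\quad\text{infinitely many segments violate }\psi(a,b,c,d).
\end{equation}
In the negation normal form of $\neg\psi$, replace the tests $f(x)\le a$, $f(x)>b$, $f(x)\le c$ and $f(x)>d$ by membership of $x$ in sets $A,B,C$ and $D$, respectively. The resulting formula $\chi$ is monotone in these sets. So a segment violates $\psi(a,b,c,d)$ if and only if it satisfies $\chi$ for some sets whose elements pass the respective tests.

The $\Sigma_2$ formula guesses an infinite set of segments and a partition of this set into consecutive finite groups. It also guesses sets $A,B,C,D$ of positions in the chosen segments, such that each chosen segment satisfies $\chi$. The $r$-th segment of a group, and each of its positions, is said to have \emph{rank} $r$. The formula checks that:
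\begin{enumerate}[(a)]
\item the ranks are unbounded, and the weights are bounded on $A$;
\item for all $Y\subseteq B$, if the weights are bounded on $Y$, then so are the ranks;
\item for all $Y\subseteq C$, if the ranks are bounded on $Y$, then so are the weights;
\item for all infinite $Y\subseteq D$, the weights are unbounded on $Y$.
\end{enumerate}

Suppose that~\eqref{eq:neg} holds, with witnesses $a$ and $c(b)$. Let the $g$-th group consist of $g$ segments, the $r$-th of which violates $\psi(a,r,c(r),g)$. Choose $A,B,C,D$ to witness these violations. Then (a)--(d) hold.

Conversely, suppose that (a)--(d) hold, and let $a$ bound the weights on $A$. Let $b$ be given. By (b), there is a rank $r$ such that all positions of $B$ with rank $r$ have weight greater than $b$. By (c), some $c$ bounds the weights of the positions of $C$ with rank $r$. By (a), infinitely many segments have rank $r$. By (d), for every $d$, almost all of them have only weights greater than $d$ on $D$, and therefore violate $\psi(a,b,c,d)$.
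\end{proof}

In the next lemma, a quantifier over infinite sequences is simulated by choosing infinitely many finite approximations, as in~\cite{HS12}. The sentence $\Phi$ ensures that correct lists of approximations are present in the word.

\begin{lemma}\label{lem:hard}
Given $n\ge2$ and a $\Sigma^1_n$ sentence of arithmetic, one can compute a $\Sigma_{n+1}$ sentence of \msou with the same truth value.
\end{lemma}
\begin{proof}
Write $\alpha\cut j$ for the prefix of $\alpha$ of length $j$. By Kleene's normal form~\cite[Chapter 16]{Rog67}, we may assume that the given sentence is $P_1$, where
\begin{align*}
P_i(\alpha_1,\ldots,\alpha_{i-1})&\ =\ \exists\alpha_i\in\{0,1\}^\omega\ \ \neg P_{i+1}(\alpha_1,\ldots,\alpha_i)\qquad\text{for }i<n,\\
P_n(\alpha_1,\ldots,\alpha_{n-1})&\ =\ \exists g\in\Nat^\omega\ \forall j\ \ R(\alpha_1\cut j,\ldots,\alpha_{n-1}\cut j,g\cut j).
\end{align*}
Here $R$ is a decidable relation that is preserved when all arguments are cut to a common shorter length.

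\emph{The tableaux.} For $x_1\in\{0,1\}^m$, consider the following finite tree. For $1\le i<n$, its nodes of depth $i$ are the tuples $(x_1,\ldots,x_i)$ with $x_2,\ldots,x_i\in\{0,1\}^m$. Its nodes of depth $n$ are the tuples $(x_1,\ldots,x_{n-1},\sigma)$ such that, for some $j\le m$,
\[
\sigma\in\{0,\ldots,m\}^j\qquad\text{and}\qquad R(x_1\cut j,\ldots,x_{n-1}\cut j,\sigma).
\]
The parent of a node is obtained by deleting the last coordinate. The \emph{code} of $x_1$ consists of $x_1$, followed by the nodes in lexicographic depth-first order. A node of depth $i$ is written as a special letter $[i]$. Each node of depth $n$ is followed by its sequence $\sigma$, with every entry written in unary and closed by a delimiter.

Fix a machine that computes codes. Let $m(k)$ be the largest $m\le k$ such that the machine writes the code within $k$ steps for all inputs of length at most $m$. This number is defined for almost all $k$ and tends to infinity. Let $K$ be the language whose words of length $k$ are the codes of the words in $\{0,1\}^{m(k)}$, padded with blanks. If $m(k)$ is undefined, we take just the word with $k$ blanks. A linear bounded automaton recognises $K$. Let $\Phi$ be the sentence for the tiling system from Lemma~\ref{lem:lba}.

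\emph{The sentence.} In a model of $\Phi$, a \emph{node of depth $i$} is a cell in the first column of a tableau, whose image under $\pi$ is $[i]$. Its parent is the nearest earlier node of depth $i-1$ in that column. In a correct tableau, we identify nodes with the tuples that they represent.

For a set $Y$ of nodes of depth $n$, let $G(Y)$ say that their sequences $\sigma$ have unbounded lengths, and that for every $j$ their $j$-th entries are bounded. This is a $\Pi_1$ formula: the second part says that in every set of entries with bounded indices, the values are bounded. For $2\le i\le n$, define formulas $\theta_i(X)$ about sets of nodes of depth $i-1$:
\begin{itemize}
\item $\theta_n(X)$ says that $G(Y)$ holds for some set $Y$ of children of nodes from $X$;
\item for $i<n$, $\theta_i(X)$ says that $\neg\theta_{i+1}(Y)$ holds for some set $Y$ of children of nodes from $X$ which meets columns of unbounded length.
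\end{itemize}
The formula $\theta_i$ is $\Sigma_{n-i+2}$, and it is monotone in $X$. Our sentence says that there is a model of $\Phi$ in which $\theta_2$ fails for the set of all nodes of depth~$1$. By Lemma~\ref{lem:pi2}, this is a $\Sigma_{n+1}$ sentence.

\emph{Correctness.} Let $X$ be a set of nodes of depth $i<n$ in correct tableaux. Define $\lim X$ to be the set of tuples $\bar\alpha\in(\{0,1\}^\omega)^i$ such that for every $j$, some node in $X$ has coordinates of length at least $j$ and agrees with $\bar\alpha$ on the first $j$ bits of each coordinate. By compactness, $\lim X$ is nonempty if and only if $X$ meets columns of unbounded length. We claim that for sets $X$ of nodes of depth $i-1$ in correct tableaux,
\begin{equation}\label{eq:game}
\theta_i(X)\quad\Longleftrightarrow\quad P_i(\bar\alpha)\text{ holds for some }\bar\alpha\in\lim X.
\end{equation}
The proof is by downward induction on $i$.

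Let $i=n$. Suppose that $g$ witnesses $P_n(\bar\alpha)$ with $\bar\alpha\in\lim X$. For every $j$, take a node of $X$ that agrees with $\bar\alpha$ on $j$ bits, and whose coordinates are longer than $j$ and than all entries of $g\cut j$. This node has a child with sequence $g\cut j$, and the set of these children satisfies $G$. Conversely, suppose that $Y$ witnesses $\theta_n(X)$. Take nodes from $Y$ whose sequences have lengths tending to infinity. Each entry takes finitely many values, so some subsequence converges pointwise to a tuple $(\bar\alpha,g)$. Then $\bar\alpha\in\lim X$, and $g$ witnesses $P_n(\bar\alpha)$ because $R$ is closed under prefixes.

Let $i<n$. Suppose that $\alpha_i$ witnesses $P_i(\bar\alpha)$ with $\bar\alpha\in\lim X$. For every $j$, take a node of $X$ that agrees with $\bar\alpha$ on $j$ bits, and put into $Y$ the child whose last coordinate is a prefix of $\alpha_i$. Then $\lim Y=\{(\bar\alpha,\alpha_i)\}$, so $Y$ witnesses $\theta_i(X)$ by the induction assumption. Conversely, if $Y$ witnesses $\theta_i(X)$, then $\lim Y$ contains some $(\bar\alpha,\alpha_i)$. We have $\bar\alpha\in\lim X$, and $\neg P_{i+1}(\bar\alpha,\alpha_i)$ by the induction assumption. This proves~\eqref{eq:game}.

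Suppose now that $\alpha_1$ witnesses $P_1$. Apply Lemma~\ref{lem:model}, with $B_k$ being a correct tableau for the padded code of $\alpha_1\cut m(k)$, or for the blank word if $m(k)$ is undefined. The set $X$ of all nodes of depth $1$ has $\lim X=\{\alpha_1\}$, so $\theta_2(X)$ fails. Conversely, suppose that our sentence is true, and let $X$ be the set of nodes of depth $1$ in the correct tableaux of the model. By monotonicity, $\theta_2(X)$ fails. By Lemma~\ref{lem:exact}, there is some $\alpha_1\in\lim X$, and by~\eqref{eq:game} it witnesses $P_1$.
\end{proof}

\section{Transfer functions}\label{sec:transfer}
We turn to decidability. This section solves a problem about finite words, to which the $\Sigma_2$ theory is reduced in Section~\ref{sec:decide}.

A \emph{counter automaton} is a nondeterministic finite automaton with finitely many counters. Each transition reads a letter and applies to each counter one of the actions $\varepsilon$ (do nothing), $\mathsf i$ (increment) or $\mathsf r$ (reset). The \emph{cost} of a run is the largest number of increments of one counter in an infix that does not reset this counter. The cost of a concatenation of runs is at least the cost of each piece, and at most the sum of these costs. Some transitions may be \emph{marked}, and the marked transitions in a run are called its \emph{marks}.

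\begin{proposition}\label{prop:finite}
Given counter automata $\Aa$ and $\Bb$, one can decide if there are a set $W$ of nonempty finite words and a nondecreasing function $\gamma:\Nat\to\Nat$ such that:
\begin{enumerate}[(a)]
\item for every $n$, some word in $W$ has no accepting run of $\Aa$ of cost at most $n$;
\item on words from $W$, every accepting run of $\Bb$ of cost $n$ has at most $\gamma(n)$ marks.
\end{enumerate}
\end{proposition}

Condition (b) forces some parts of a word to be short. This makes new runs cheap, which forces further parts to be short, and so on. Condition (a) asks that it takes arbitrarily long for this process to make an accepting run of $\Aa$ cheap. We will describe the role of an infix in this process by a finite object.

\paragraph*{Types.} We work in the disjoint union of $\Aa$ and $\Bb$, and runs may begin and end in any state. The \emph{type} of a nonempty run records its first state, its last state, whether it has a mark, and for each counter the greatest action used, in the order $\varepsilon<\mathsf i<\mathsf r$. Let $\nu$ be the number of types. Concatenation of runs induces a partial product on types, which we extend to sets of types. We write $P^+$ for the set of nonempty products of types from $P$, and $1$ for the empty product. For sets of types $E,A,B$, let
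\[
E/(A,B)=\{t : AtB\cap E\neq\emptyset\}.
\]
This set is monotone in $E,A,B$, and $(E/(A,B))/(A',B')=E/(AA',B'B)$.

A \emph{free loop} is a type which begins and ends in the same state and has action $\mathsf i$ on no counter. Define
\[
P^\sharp=\{xey : x,e,y\in P^+\text{ and $e$ is a free loop}\},
\]
and define $P^\sharp_\bullet$ in the same way, but with $e$ required to be marked. A composable sequence of types can be executed like a run, and so it has a cost. If a run is cut into pieces, then the cost of the sequence of their types is at most the cost of the run.

\begin{lemma}\label{lem:ramsey}
There is a nondecreasing function $\kappa\ge1$ with the following property. Consider a composable sequence of types from $P$ with cost at most $n$. If it has at least $\kappa(n)$ entries, then its product is in $P^\sharp$. If it has at least $\kappa(n)$ marked entries, then its product is in $P^\sharp_\bullet$.
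\end{lemma}
\begin{proof}
Place a cut before each entry (respectively, each marked entry) except the first one. If $\kappa(n)$ is large enough, Ramsey's theorem gives $n+3$ cuts such that the product between any two of them is the same type $e$. Then $ee=e$. No counter has action $\mathsf i$ in $e$, since otherwise the cost would exceed $n$. In the second case $e$ is marked.
\end{proof}

\paragraph*{The semigroup.} A \emph{transfer function} is a monotone map $T$ from sets of types to sets of types. Informally, an infix is described by $T$ if, once the number of marks is limited for runs with type in $E$, the types in $T(E)$ must have cheap runs. For a letter $a$, let $T_a$ be the constant function that returns the types of the transitions over $a$.

The product of transfer functions is defined by $(T_1\cdots T_k)(E)=P_1\cdots P_k$, where $(P_1,\ldots,P_k)$ is the least solution of the system
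\begin{equation}\label{eq:product}
P_j\ \supseteq\ T_j\big(E/(P_1\cdots P_{j-1},\ P_{j+1}\cdots P_k)\big)\qquad\text{for }j=1,\ldots,k.
\end{equation}
This product is associative. Indeed, a least solution can be found by first solving for consecutive unknowns $P_l,\ldots,P_r$, with the others as parameters. The other inclusions use these unknowns only through their product, and this product is
\[
(T_l\cdots T_r)\big(E/(P_1\cdots P_{l-1},\ P_{r+1}\cdots P_k)\big).
\]

Suppose that $T$ is idempotent, i.e.~$TT=T$. We define a transfer function $T^\sharp$, which describes long products of copies of $T$. Given $E$, let $(L,P,R)$ be the least solution of
\begin{equation}\label{eq:sharp}
\begin{aligned}
L&\supseteq T\big(E/(1,\ P^\sharp R)\big),\\
P&\supseteq T\big(E/(LP^\sharp,\ P^\sharp R)\big),\\
R&\supseteq T\big(E/(LP^\sharp,\ 1)\big).
\end{aligned}
\end{equation}
These sets correspond to the left end, the middle and the right end of the long product. Call $E$ \emph{bounding} if it meets $LP^\sharp_\bullet R$. In this case, limiting the marks will also limit the number of copies. Define
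\[
T^\sharp(E)=\begin{cases}LP^\sharp R\ \cup\ T(E)&\text{if $E$ is bounding,}\\ LP^\sharp R&\text{otherwise.}\end{cases}
\]
Least solutions grow with $E$. Hence supersets of bounding sets are bounding, and $T^\sharp$ is monotone.

Let $S$ be the least set that contains all $T_a$ and is closed under products, and under $T\mapsto T^\sharp$ for idempotent $T$. It is a finite semigroup, and it can be computed. The next two lemmas say that every element of $S$ can be attained by words, and that no word does better than all elements of $S$.

\begin{lemma}\label{lem:attain}
For every $T\in S$ there is a nondecreasing function $\gamma$ with the following property. For every chain $E_0\subseteq\cdots\subseteq E_h$ of sets of types, there is a nonempty word $u$ such that for all $n\in\{1,\ldots,h\}$ and all runs on $u$ of cost at most $n$:
\begin{enumerate}[(i)]
\item the type of the run is in $T(E_{n-1})$;
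\item if the type of the run is in $E_n$, then the run has at most $\gamma(n)$ marks.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the construction of $T$. For $T_a$, take $u=a$ and $\gamma=1$.

For a product $T_1T_2$, let $(P^n_1,P^n_2)$ be the least solution of~\eqref{eq:product} for $E_n$. Apply the induction assumption to $T_1$ with the chain $E_n/(1,P_2^n)$, and to $T_2$ with the chain $E_n/(P_1^n,1)$. Let $u$ be the concatenation of the two resulting words. A run on $u$ of cost at most $n$ splits into runs with types in $P_1^{n-1}$ and $P_2^{n-1}$, which gives (i). If its type is in $E_n$, then these two types belong to the $n$-th sets of the two chains. This gives (ii), with the sum of the functions for $T_1$ and $T_2$.

Consider now $T^\sharp$, and let $\gamma$ be the function for $T$. Let $n_0$ be the least index such that $E_{n_0}$ is bounding, or $n_0=h$ if there is none. Put $k=(2n_0+1)\kappa(n_0)$. For $j\in\{1,\ldots,k\}$ we define sets $F_{0,j},\ldots,F_{h,j}$, starting with $F_{0,j}=\emptyset$. For $s\ge1$, an \emph{$s$-sequence} is a composable sequence of types $t_1,\ldots,t_k$ of cost at most $s$, such that $t_j\in T(F_{s-1,j})$ for all $j$. Let $F_{s,j}$ be the set of $j$-th entries of the $s$-sequences with product in $E_s$. By induction on $s$, we have $F_{s-1,j}\subseteq F_{s,j}$. Let $u_j$ be the word given by the induction assumption for $T$ and this chain, and let $u=u_1\cdots u_k$.

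A run on $u$ of cost at most $n$ splits into $k$ runs, whose types form an $n$-sequence. If its type is in $E_n$, then the $j$-th type is in $F_{n,j}$, and so each of the $k$ runs has at most $\gamma(n)$ marks. It is therefore enough to prove the following for every $n$-sequence:
\begin{itemize}
\item[(i$'$)] its product is in $T^\sharp(E_{n-1})$;
\item[(ii$'$)] if its product is in $E_n$, then it has at most $(2n+1)\kappa(n)$ marked entries.
\end{itemize}

If $n\ge n_0$, then (ii$'$) holds by the choice of $k$. If $n>n_0$, then $E_{n-1}$ is bounding. Let $(P_1,\ldots,P_k)$ be the least solution of~\eqref{eq:product} for $k$ copies of $T$ and the set $E_{n-1}$. An induction on $s\le n-1$ shows that
\[
F_{s,j}\subseteq E_{n-1}/(P_1\cdots P_{j-1},\ P_{j+1}\cdots P_k),\qquad\text{and hence}\qquad T(F_{s,j})\subseteq P_j.
\]
So the product of an $n$-sequence is in $P_1\cdots P_k=T(E_{n-1})$, which gives (i$'$).

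For the remaining cases, fix $n\le n_0$ and write $K=\kappa(n)$, so that $k\ge(2n+1)K$. Take any $E\supseteq E_{n-1}$, and let $(L,P,R)$ be the least solution of~\eqref{eq:sharp}. For $z\ge1$, let $(L^z_1,\ldots,L^z_z)$ be the least solution of~\eqref{eq:product} for $z$ copies of $T$ and the set $E/(1,P^\sharp R)$. Since $T$ is idempotent, $L^z_1\cdots L^z_z\subseteq L$. We claim that for $1\le s\le n$, every $s$-sequence satisfies:
\begin{enumerate}
\item $t_j\in P$ whenever $sK<j\le k-sK$;
\item $t_j\in L^z_j$ whenever $sK\le z\le nK$ and $j\le z$, and symmetrically at the right end.
\end{enumerate}
For $s=1$ this holds because $T(\emptyset)$ is contained in every value of $T$. Assume the claim for some $s<n$, and take an $s$-sequence with product in $E_s\subseteq E$. Its first $sK$ entries have product in $L$, and its last $sK$ entries have product in $R$. By Lemma~\ref{lem:ramsey}, any $K$ or more consecutive entries between these two parts have product in $P^\sharp$.

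If $(s+1)K<j\le k-(s+1)K$, it follows that $t_j\in E/(LP^\sharp,P^\sharp R)$. This set therefore contains $F_{s,j}$, and so $T(F_{s,j})\subseteq P$. If $(s+1)K\le z\le nK$, then $t_{z+1}\cdots t_k\in P^\sharp R$, and so $t_1\cdots t_z\in E/(1,P^\sharp R)$. By item 2 for $s$, for every $j\le z$ we get
\[
F_{s,j}\subseteq \big(E/(1,P^\sharp R)\big)/(L^z_1\cdots L^z_{j-1},\ L^z_{j+1}\cdots L^z_z),
\]
and so $T(F_{s,j})\subseteq L^z_j$. The right end is symmetric. This proves the claim for $s+1$.

Thus, in an $n$-sequence, the first $nK$ entries have product in $L$, the last $nK$ entries have product in $R$, and the remaining ones, of which there are at least $K$, belong to $P$. Taking $E=E_{n-1}$ gives (i$'$). If $n<n_0$, take $E=E_n$. This set is not bounding, so by Lemma~\ref{lem:ramsey} a sequence with product in $E_n$ has fewer than $K$ marked entries in the middle part. This gives (ii$'$).
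\end{proof}

For the converse, fix a nondecreasing function $\gamma$. A word \emph{realises} a set of types $P$ at cost $c$ if every type in $P$ is the type of a run on this word with cost at most $c$. A word is \emph{$(E,n)$-limited} if every run on it with type in $E$ and cost $c$ has at most $\gamma(c+n)$ marks. A word \emph{obeys $T$ with bound} $\beta:\Nat\to\Nat$ if, for all $E$ and $n$ such that it is $(E,n)$-limited, it realises $T(E)$ at cost $\beta(n)$.

\begin{lemma}\label{lem:obey}
There is a function $\beta$ such that every nonempty word obeys some element of $S$ with bound $\beta$.
\end{lemma}
\begin{proof}
A letter $a$ obeys $T_a$ with bound $1$. By concatenating runs, one sees that:
\begin{itemize}
\item[$(\dagger)$] If $xyz$ is $(E,n)$-limited, and $x,z$ realise $A,B$ at cost $c$, then $y$ is $(E/(A,B),\,n+2c)$-limited.
\end{itemize}

\emph{Step 1. If $u_1,\ldots,u_k$ obey $T_1,\ldots,T_k$ with bound $\beta$, then $u_1\cdots u_k$ obeys $T_1\cdots T_k$ with a bound that depends only on $\beta$ and $k$.}

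Suppose that $u_1\cdots u_k$ is $(E,n)$-limited. Starting from empty sets and iterating the right sides of~\eqref{eq:product}, one reaches the least solution in at most $k\nu$ rounds. If each $u_j$ realises its current set at cost $c$, then by $(\dagger)$ it realises its next set at cost $\beta(n+2kc)$. After the last round we concatenate the runs.

\emph{Step 2. There is a constant $k_0$ with the following property. If $T$ is idempotent, $k\ge k_0$, and $u_1,\ldots,u_k$ obey $T$ with bound $\beta$, then $u=u_1\cdots u_k$ obeys $T^\sharp$ with a bound that depends only on $\beta$.}

We begin with an observation. Consider $m\ge3\nu$ consecutive words $u_j$. Suppose that each of them, and each concatenation of two adjacent ones, realises $P$ at cost $c$. Then the concatenation of all $m$ words realises $P^\sharp$ at cost $2\nu c$, and for types in $P^\sharp_\bullet$ the runs can be chosen with at least $m/\nu-3$ marks.

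Indeed, take a type $xey\in P^\sharp$, and write $x,e,y$ as products of $p,q,r\le\nu$ elements of $P$. For $g=\lfloor(m-p-r)/q\rfloor$, the type $xey=xe^gy$ is a product of $p+gq+r$ elements of $P$, and this number lies between $m/2$ and $m$. Divide the $m$ words into that many groups of size one or two, and realise one factor on each group. For each counter, either every copy of $e$ resets it, or no copy of $e$ increments it. So the cost is at most $2\nu c$. If $e$ is marked, then there are at least $g\ge m/\nu-3$ marks.

Suppose now that $u$ is $(E,n)$-limited. In the rest of this step, ``cheaply'' means at a cost that depends only on $\beta$ and $n$. Let $(L_s,P_s,R_s)$ be the result of $s$ rounds of iterating~\eqref{eq:sharp} from empty sets. The least solution $(L,P,R)$ is reached for $s=3\nu$. Put $m_s=1+3\nu s$ and $k_0=2m_{3\nu}+3\nu$. We show by induction on $s\le3\nu$ that:
\begin{itemize}
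\item the concatenation of the first $m_s$ words cheaply realises $L_s$;
\item the concatenation of the last $m_s$ words cheaply realises $R_s$;
\item every $u_j$ and $u_ju_{j+1}$ between these two parts cheaply realises $P_s$.
\end{itemize}
The case $s=0$ is trivial. Each infix mentioned in the statement for $s+1$ consists of boundedly many words. By Step 1 and idempotence, it obeys $T$ with a bound that depends only on $\beta$. By the induction assumption and the observation, the part of $u$ to its left, unless empty, cheaply realises $L_sP_s^\sharp$. Likewise the part to its right, unless empty, cheaply realises $P_s^\sharp R_s$. Now $(\dagger)$ gives the statement for $s+1$.

Using the observation once more, we see that $u$ cheaply realises $LP^\sharp R$. If $E$ is bounding, then $u$ also has a cheap run with type in $E$ and at least $(k-2m_{3\nu})/\nu-3$ marks. Since $u$ is $(E,n)$-limited, $k$ is then bounded in terms of $\beta$ and $n$. By Step 1, the word $u$ cheaply realises $T^k(E)=T(E)$. This completes Step 2.

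\emph{Step 3. Factorisation.} For an idempotent $e\in S$, let $e^\flat=(e\,e^\sharp e)^{|S|!}$, and let $k_1=|S|!\,(k_0+2)$. By Steps 1 and 2, a concatenation of at least $k_1$ words that obey $e$ with bound $\beta$ obeys $e^\flat$, with a bound that depends only on $\beta$. The element $e^\flat$ is idempotent, and $ee^\flat=e^\flat e=e^\flat$. In a finite semigroup, this implies that either $e^\flat=e$, or $e^\flat$ is strictly below $e$ in the $\mathcal J$-order.

A \emph{tree} for a word over $S$ is a tree labelled by $S$, whose leaves spell the word, and whose inner nodes are of two kinds:
\begin{itemize}
\item a node with two children, labelled by the product of their labels;
\item a node with more children, which all have the same idempotent label $e$; its label is $e$ if there are fewer than $k_1$ children, and $e^\flat$ otherwise.
\end{itemize}
If $T_{a_1},\ldots,T_{a_m}$ has a tree of height $h$, then $a_1\cdots a_m$ obeys the root label with a bound that depends only on $h$. It remains to show that all nonempty words over $S$ have trees of bounded height. Simon's factorisation forest theorem~\cite{Sim90} says that this is true, with some height $h_0$, if $e^\flat$ is replaced by $e$ in the definition.

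We prove it for words over an ideal $D\subseteq S$, by induction on the size of $D$. The empty ideal is trivial. Let $D'$ be the ideal obtained from $D$ by removing a maximal $\mathcal J$-class. Call a word over $D$ \emph{falling} if it has a tree of height at most $h_0$ with root label in $D'$. If a word over $D$ has no falling infix, then its tree from Simon's theorem is also a tree in our sense. Otherwise, a lowest incorrect node would have a label $e\in D$ with $e^\flat\ne e$. Then $e^\flat\in D'$, and correcting the label would give a falling infix.

By repeatedly choosing a falling infix that ends as early as possible, we can write any word over $D$ as $x_1y_1\cdots x_my_mx_{m+1}$, where the $y_i$ are falling, and the $x_i$ are possibly empty words with no falling infix. Each $x_iy_i$ has a tree of height at most $h_0+1$ with root label in $D'$. Apply the induction assumption to the sequence of these labels, and then attach the tree for $x_{m+1}$. The height exceeds the bound for $D'$ by at most $h_0+2$.
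\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Let $E_\Aa$ and $E_\Bb$ be the sets of types that lead from an initial to a final state in $\Aa$ and in $\Bb$, respectively. We show that $W$ and $\gamma$ exist if and only if
\[
T(E_\Bb)\cap E_\Aa=\emptyset\qquad\text{for some }T\in S,
\]
which is a decidable condition.

Given such a $T$, let $w_h$ be the word from Lemma~\ref{lem:attain} for the chain $E_0=\cdots=E_h=E_\Bb$, and let $W=\{w_1,w_2,\ldots\}$. Item (i) of the lemma gives (a). Consider an accepting run of $\Bb$ on $w_h$ with cost at most $n$, where $n\ge1$. If $h\ge n$, then item (ii) bounds its number of marks in terms of $n$. There are finitely many words with $h<n$, and so (b) holds for a suitable function.

Conversely, given $W$ and $\gamma$, take $\beta$ from Lemma~\ref{lem:obey}. Choose $w\in W$ with no accepting run of $\Aa$ of cost at most $\beta(0)$, and choose $T\in S$ that is obeyed by $w$ with bound $\beta$. By (b), the word $w$ is $(E_\Bb,0)$-limited, so it realises $T(E_\Bb)$ at cost $\beta(0)$. Hence $T(E_\Bb)$ is disjoint from $E_\Aa$.
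\end{proof}

\section{Deciding two quantifier blocks}\label{sec:decide}
We now return to infinite words and prove the upper bounds. A \emph{BU-automaton} is a counter automaton on infinite words, whose counters are divided into B-counters and U-counters. A run from an initial state is accepting if all counters are reset infinitely often, each B-counter is bounded, and each U-counter is unbounded. In this section, the cost of a run refers to the B-counters only. As usual, a valuation of free set variables is viewed as an infinite word.

\begin{lemma}\label{lem:bu}
Every $\Sigma_1$ formula can be effectively translated into a BU-automaton.
\end{lemma}
\begin{proof}
We use three known results, all of them effective.
\begin{itemize}
\item Every formula of \wmsou is equivalent to a Boolean combination of formulas $\mathsf UX.\,\varphi$ with $\varphi$ in \mso~\cite{Boj11}.
\item Such a formula $\mathsf UX.\,\varphi$ is equivalent to the existence of sets $R,I$ that satisfy an \mso condition, such that $R$ is infinite and the number of elements of $I$ between consecutive elements of $R$ is unbounded~\cite[Section 2.1]{BDGPS20}.
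\item The complement of the language of an $\omega S$-automaton, where the values of each counter at its resets must tend to infinity, is recognised by an automaton with only B-counters~\cite{BC17}.
\end{itemize}
A B\"uchi condition can be simulated by a B-counter that is never incremented. So by the second result, $\mathsf UX.\,\varphi$ is recognised by a BU-automaton. It is also recognised by an $\omega S$-automaton, which guesses a subsequence of values that tends to infinity. By the third result, its negation is recognised by a BU-automaton. Finally, BU-automata are closed under intersection, union and projection, by the usual constructions. For union, each automaton may operate the counters of the other one at will.
\end{proof}

The next lemma is an effective counterpart of the result from~\cite{HS12} that $\omega BS$-automata recognise Borel languages.

\begin{lemma}\label{lem:arith}
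For every BU-automaton, one can compute an arithmetical formula that defines its language.
\end{lemma}
\begin{proof}
Let $L_{n,k}$ be the set of words that have a run from an initial state, with cost at most $n$, in which every counter is reset infinitely often and every U-counter has value at least $k$ infinitely often. One can compute a deterministic Muller automaton for $L_{n,k}$~\cite{McN66}, so this language is arithmetical uniformly in $n$ and $k$. We claim that the BU-automaton recognises $\bigcup_n\bigcap_kL_{n,k}$. Every accepted word clearly belongs to this set.

For the converse, fix $n$, and for each $k$ let $\rho_k$ be a run that witnesses $w\in L_{n,k}$. Say that two runs \emph{meet} in a position if they have the same state and the same values of the B-counters there. There are finitely many possibilities for these data, so among sufficiently many runs, some two meet infinitely often. By Ramsey's theorem, there are $k_1<k_2<\cdots$ such that every two runs $\rho_{k_i}$ meet infinitely often. For $i=1,2,\ldots$, follow $\rho_{k_i}$ until it has reset all counters and afterwards brought each U-counter to the value $k_i$. Then switch to $\rho_{k_{i+1}}$ at their next meeting. The resulting run is accepting.
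\end{proof}

In the last lemma, an infinite word is replaced by a convergent sequence of finite words, an idea that is also used in~\cite{BC17,Tor12}.

\begin{lemma}\label{lem:univ}
It is decidable if a given BU-automaton rejects some word.
\end{lemma}
\begin{proof}
Let $\Cc$ be the automaton, with U-counters $1,\ldots,p$. We may assume $p\ge1$. Types are defined as in Section~\ref{sec:transfer}, without marks, and they record the actions on all counters. The \emph{$j$-value} of a finite run is the largest number of increments of the U-counter $j$ in an infix that does not reset it.

A \emph{candidate} consists of sets of types $G_0\supseteq G_1\cup\cdots\cup G_p$, and a set of states $Q_0$ which, for some finite word $u$, is the set of states reachable from the initial states by reading $u$. There are finitely many candidates, and they can be listed.

A candidate is \emph{unsafe} if there is an infinite composable sequence of types from $G_0$, starting in $Q_0$, whose execution has the following properties: all counters are reset infinitely often; the B-counters are bounded; and for each $j\ge1$, either the U-counter $j$ is unbounded or types from $G_j$ appear infinitely often. This is a \wmsou property of the sequence, so it is decidable if a candidate is safe~\cite{Boj11}.

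A candidate is \emph{feasible} if there are nonempty words $v_1,v_2,\ldots$ and a nondecreasing function $\gamma$ such that:
\begin{enumerate}
\item every run on a word $v_i$ that begins in $Q_0$ also ends in $Q_0$;
\item for every $n$ and almost all $i$, all runs on $v_i$ of cost at most $n$ have type in $G_0$;
\item for $j\ge1$, every run on a word $v_i$ with cost $n$ and type outside $G_j$ has $j$-value at most $\gamma(n)$.
\end{enumerate}
Feasibility is an instance of Proposition~\ref{prop:finite}. The automaton $\Aa$ guesses either a run from $Q_0$ to its complement, at cost zero, or a run with type outside $G_0$, at the cost of that run. The automaton $\Bb$ guesses $j$ and a run with type outside $G_j$, at the cost of that run, and marks the increments of counter $j$ in one infix that does not reset it. So it suffices to show that $\Cc$ rejects some word if and only if some candidate is safe and feasible.

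Take a safe and feasible candidate, and suppose that $uv_1v_2\cdots$ has an accepting run, of cost $n$. Consider the types of its pieces on the words $v_i$. After removing finitely many of them, we get a sequence over $G_0$ that starts in $Q_0$, resets all counters infinitely often, and keeps the B-counters bounded. By safety, there is some $j$ such that this sequence has finitely many types from $G_j$ and keeps counter $j$ below some $m$. By item 3, almost all pieces have $j$-value at most $\gamma(n)$. Therefore, in the accepting run, counter $j$ is eventually bounded by $(m+2)\gamma(n)$. This is a contradiction.

Conversely, let $w$ be rejected. Choose infinitely many positions of $w$ where the set of reachable states is the same set $Q_0$. Consider the countably many properties of finite words of the form
\begin{quote}
there is a run with type $t$, cost at most $n$, and $j$-value at least $m$.
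\end{quote}
Apply Ramsey's theorem to these properties one after another, colouring a pair of chosen positions by the infix between them, and take a diagonal sequence. This gives a factorisation $w=uv_1v_2\cdots$ at chosen positions, such that each property holds either for almost all $v_i$ or for finitely many. Put $t$ into $G_0$ if, for some $n$, almost all $v_i$ have a run with type $t$ and cost at most $n$. Put $t$ into $G_j$ if, for some $n$ and every $m$, almost all $v_i$ have such a run with $j$-value at least $m$.

This candidate is feasible. Items 1 and 2 are immediate. For item 3, fix $n$ and $t\notin G_j$. For some $m$, only finitely many $v_i$ have a run with type $t$, cost at most $n$ and $j$-value at least $m$. So the $j$-values of all runs with type $t$ and cost at most $n$ are bounded.

Suppose that the candidate is unsafe, as witnessed by $t_1,t_2,\ldots$. Choose one $n$ that works for all types in the definitions of $G_0,\ldots,G_p$. Choose $i_0$ so that every $v_i$ with $i>i_0$ has runs of all types from $G_0$ with cost at most $n$. The first state of $t_1$ is reachable by reading $uv_1\cdots v_{i_0}$. Continue with a run of type $t_s$ and cost at most $n$ on $v_{i_0+s}$, for each $s$. To the counters $j$ for which types from $G_j$ appear infinitely often, assign pairwise disjoint infinite sets of indices $s$ with $t_s\in G_j$. On the indices assigned to $j$, choose runs whose $j$-values tend to infinity. The other U-counters are unbounded because they are unbounded in $t_1,t_2,\ldots$. If this sequence has cost $c$, then the part of the run after $v_{i_0}$ has cost at most $(c+2)n$. All counters are reset infinitely often. So $w$ is accepted, a contradiction.
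\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A $\Sigma_2$ sentence says that some valuation violates a $\Sigma_1$ formula, so item 1 follows from Lemmas~\ref{lem:bu} and~\ref{lem:univ}. A $\Sigma_n$ sentence consists of $n-1$ blocks of set quantifiers, followed by a $\Sigma_1$ or $\Pi_1$ formula. By Lemmas~\ref{lem:bu} and~\ref{lem:arith}, it can be translated into a $\Sigma^1_{n-1}$ sentence. Together with Lemma~\ref{lem:hard}, this gives item 2. Item 3 follows because Lemma~\ref{lem:hard} is uniform in $n$, and the quantifier $\mathsf U$ can be expressed in second-order arithmetic.
\end{proof}

We finish with two corollaries and a remark. If a non-regular language of infinite words has a neutral letter, then \mso extended by this language contains \msou~\cite{BKSZ20}. Hence every such extension is at least as hard as second-order arithmetic. Also, the proofs above can be carried out in {\sc zfc}. So by Shoenfield's absoluteness theorem, forcing cannot change the truth value of a $\Sigma_3$ sentence, while Lemma~\ref{lem:hard} gives a $\Sigma_4$ sentence that is true exactly when there is a non-constructible real. Finally, the condition that a counter tends to infinity costs a universal set quantifier in our hierarchy. Lemma~\ref{lem:univ} does not cover automata with this condition, and we leave open whether universality is decidable for all $\omega BS$-automata.

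\end{document}
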